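\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill $\square$}

\title{\bf A short proof that some subspaces of Orlicz spaces contain $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{The theorem of Lef\`evre, Li, Queff\'elec and Rodr{\'\i}guez-Piazza on copies of $c_0$ in subspaces of Orlicz spaces is proved by comparing a sum of functions with their maximum. Short proofs of their companion results on translation-invariant spaces are also given.}

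\section{Introduction}

Consider a set $\Lambda$ of characters of a compact abelian group $G$, and write $X_\Lambda$ for the part of a function space $X$ made up of the functions with spectrum in $\Lambda$. For the Orlicz space of $\Psi_2(x)=\e^{x^2}-1$, two results describe the possible behaviours:
\medskip

$(1)$ $L^{\Psi_2}_\Lambda=L^2_\Lambda$ exactly when $\Lambda$ is a Sidon set (Rudin and Pisier; see \cite{Pisier});
\smallskip

$(2)$ in every other case, $L^{\Psi_2}_\Lambda$ contains $c_0$ (Lef\`evre, Li, Queff\'elec and Rodr{\'\i}guez-Piazza \cite{LLQR}, Theorem 2.2).
\medskip

Behind $(2)$ lies a theorem on arbitrary subspaces of bounded functions in Orlicz spaces (\cite{LLQR}, Theorem 2.1). We regard it as the main result of that paper, and our purpose is to simplify its proof.

The original argument builds functions $f_n$ together with four numerical sequences, and truncates them. It bounds the sum of the truncations by means of a partition of the probability space and the Borel--Cantelli lemma. The Bessaga--Pe{\l}czy\'nski theorem then supplies a $c_0$-subsequence, and a perturbation leads back to the $f_n$. The same scheme is used in the later extension \cite{LLQR2}, Lemma 7. A second route can be assembled from Banach lattice theory. One approximates a subsequence by disjoint functions, following Kadec and Pe{\l}czy\'nski (\cite{KP}; see \cite{DOT}, Theorem 3.2), proves the result for disjoint functions (see Astashkin \cite{Astashkin}, proof of Theorem 3), and returns by the principle of small perturbations.

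Both routes construct an auxiliary sequence, estimate it, and transfer the estimate. The proof below works with the $f_n$ alone. We keep $\sum_{j\leq n}|f_j|$ close to $\max_{j\leq n}|f_j|$, and one pointwise inequality gives the upper and the lower $c_0$-estimate together. No theorem on bases is needed, and the constants are explicit. Some ingredients are inherited. The elementary bound for $\psi(x/2)$ is essentially that of \cite{LLQR} and \cite{LLQR2}, choosing a function whose infimum with its predecessors is small is the first step in \cite{DOT}, and our bound for the maximum imitates the usual bound for a disjoint sum.

This proof is in Section 2. The remaining sections are independent of it and treat the other three principal theorems of \cite{LLQR}. In Section 3, on uniform convergence, the original construction is kept and only its conclusion is shortened. In Section 4, an explicit set replaces an inductive construction. In Section 5, a majorization by continuous functions replaces the use of stable sets, Pettis integration and a reduction to metrizable groups.
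\medskip

\noindent{\bf Notation.} The dual group of $G$ is $\Gamma$, and $dx$ is the normalized Haar measure. Translates are written $f_x(t)=f(t-x)$. The continuous functions and the trigonometric polynomials with spectrum in $\Lambda$ form the spaces ${\cal C}_\Lambda$ and ${\cal P}_\Lambda$. On $\T=\R/2\pi\Z$ we put $e_n(t)=\e^{int}$. Containment of $c_0$ is meant up to isomorphism, and projections are bounded and linear.

\section{Orlicz spaces}

Fix a probability space $(\Omega,\P)$ and an increasing convex function $\psi$ from $[0,+\infty[$ to itself, with $\psi(0)=0$ and $\psi(+\infty)=+\infty$. The space $L^\psi$ carries the norm
$$\|f\|_\psi=\inf\Big\{c>0\,;\ \int_\Omega\psi(|f|/c)\,d\P\leq 1\Big\}.$$
Thus $\|f\|_\psi\leq 1$ if and only if $\int_\Omega\psi(|f|)\,d\P\leq 1$. The growth hypothesis is
\begin{equation}
\lim_{x\to+\infty}\frac{\psi(2x)}{\psi(x)}=+\infty\,.\tag*{($\ast$)}
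\end{equation}
Under $(\ast)$, there is a $b>0$ such that $\psi(2x)\geq4\psi(x)>0$ for $x\geq b$. A positive lower bound for $\psi(x)/x^2$ on $[b,2b]$ is then valid for all $x\geq b$, so that $\|\ \|_2\leq C\,\|\ \|_\psi$.

\begin{theorem}\label{main}
Assume $(\ast)$, and let $X_0\subseteq L^\infty(\Omega)$ be a linear subspace on which $\|\ \|_2$ and $\|\ \|_\psi$ are not equivalent. For every $0<\eps<1$, there is a sequence $(f_n)_{n\geq1}$ in $X_0$ such that
$$(1-\eps)\max_{j\leq n}|a_j|\leq\Big\|\sum_{j=1}^n a_jf_j\Big\|_\psi\leq(2+\eps)\max_{j\leq n}|a_j|$$
for all $n$ and all scalars $a_1,\ldots,a_n$. In particular, $(f_n)$ is equivalent to the canonical basis of $c_0$.
\end{theorem}

\noindent{\bf Proof.} Take $u_k\in X_0$ with $\|u_k\|_\psi=1$ and $\|u_k\|_2\to0$. After passing to a subsequence, $u_k\to0$ almost everywhere. For every bounded measurable $h\geq0$, we have
\begin{equation}\label{limits}
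\int_\Omega\psi(|u_k|/2)\,d\P\to0\qquad\text{and}\qquad\|\min(|u_k|,h)\|_\psi\to0\,.
\end{equation}
Both limits come from bounded convergence. For the first, given $\delta>0$, condition $(\ast)$ provides an $A$ such that $\psi(x/2)\leq\delta\,\psi(x)+\psi(\min(x,A))$ for all $x\geq0$, so the upper limit of the integrals is at most $\delta$. For the second, $\int_\Omega\psi\big(\min(|u_k|,h)/c\big)\,d\P\to0$ for every $c>0$.

We choose $f_1,f_2,\ldots$ among the $u_k$ in such a way that the maximum and the remainder,
$$h_n=\max_{j\leq n}|f_j|\,,\qquad r_n=\sum_{j\leq n}|f_j|-h_n\qquad(h_0=r_0=0),$$
always satisfy
\begin{equation}\label{keep}
\int_\Omega\psi(h_n/2)\,d\P<1\qquad\text{and}\qquad\|r_n\|_\psi<\eps\,.
\end{equation}
This holds for $n=0$. Since
$$\psi(h_{n+1}/2)\leq\psi(h_n/2)+\psi(|f_{n+1}|/2)\,,\qquad r_{n+1}=r_n+\min(|f_{n+1}|,h_n)\,,$$
it follows from \eqref{limits} that the two strict inequalities persist if $f_{n+1}=u_k$ with $k$ large.

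Now suppose that $\max_{j\leq n}|a_j|=|a_i|=1$. Then, pointwise,
\begin{equation}\label{pointwise}
|f_i|-r_n\leq\Big|\sum_{j=1}^n a_jf_j\Big|\leq h_n+r_n\,.
\end{equation}
The upper bound is the triangle inequality. So is the lower bound where $|f_i|=h_n$, because there $r_n=\sum_{j\neq i}|f_j|$; at the other points, $|f_i|\leq r_n$. As $\|f_i\|_\psi=1$, while $\|h_n\|_\psi\leq2$ and $\|r_n\|_\psi<\eps$ by \eqref{keep}, we obtain $1-\eps\leq\|\sum_j a_jf_j\|_\psi\leq2+\eps$.\qed

\begin{corollary}
Assume $(\ast)$ and let $\Lambda\subseteq\Gamma$. Then $L^\psi_\Lambda$ either coincides with $L^2_\Lambda$, and so has cotype $2$, or contains $c_0$. For $\psi=\Psi_2$, the second case occurs whenever $\Lambda$ is not a Sidon set.
\end{corollary}

\noindent{\bf Proof.} If the two norms are equivalent on ${\cal P}_\Lambda$, which is dense in $L^2_\Lambda$, then $L^\psi_\Lambda=L^2_\Lambda$. If they are not, take $X_0={\cal P}_\Lambda$ in Theorem~\ref{main}. The last assertion follows from statement $(1)$ of the Introduction.\qed
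\medskip

\noindent{\bf Remark 1.} If $(\ast)$ is assumed with some $\beta>1$ in place of $2$, the same proof gives the constants $1-\eps$ and $\beta+\eps$. For $\Psi_2$, every $\beta>1$ is allowed.
\medskip

\noindent{\bf Remark 2.} By dominated convergence, the second limit in \eqref{limits} holds as soon as $\psi(h/c)$ is integrable for every $c>0$, that is, for $h$ in the Morse--Transue space $M^\psi$. Hence $X_0\subseteq M^\psi$ is enough. The argument also proves \cite{LLQR2}, Lemma 7: for any strictly increasing Orlicz function $\psi$, a normalized sequence $(u_k)$ in $M^\psi$ such that $\int_\Omega\psi(|u_k|/\beta)\,d\P\to0$ for some $\beta>0$ has a $c_0$-subsequence. Indeed, such a sequence tends to $0$ in measure, so a subsequence satisfies \eqref{limits} with $\beta$ in place of $2$.

\section{Uniformly convergent Fourier series}

Put $S_kf=\sum_{|n|\leq k}\widehat f(n)\,e_n$. The functions $f\in{\cal C}(\T)$ such that $S_kf\to f$ uniformly form a Banach space $U$ under the norm $\|f\|_U=\sup_{k\geq1}\|S_kf\|_\infty$.

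\begin{theorem}[\cite{LLQR}, Theorem 3.1]
Let $\Lambda\subseteq\Z$. If $U_\Lambda\neq{\cal C}_\Lambda$, then $U_\Lambda$ contains $c_0$.
\end{theorem}

The blocks below are those of \cite{LLQR}. We only observe that they satisfy a two-sided estimate, which makes the Bessaga--Pe{\l}czy\'nski theorem unnecessary here too.
\medskip

\noindent{\bf Proof.} Fix $0<\eps<1$. As ${\cal P}_\Lambda$ is dense in ${\cal C}_\Lambda$ and $U$ is complete, there are $Q_k\in{\cal P}_\Lambda$ with $\|Q_k\|_U=1$ and $\|Q_k\|_\infty\to0$. For fixed $N$, we have $\|S_NQ_k\|_U\leq(2N+1)\|Q_k\|_\infty\to0$. By normalizing suitable differences $Q_k-S_NQ_k$, we thus find successively integers $0=N_0<N_1<\cdots$ and polynomials $P_l\in{\cal P}_\Lambda$, with spectrum in $\{N_{l-1}<|n|\leq N_l\}$, such that $\|P_l\|_U=1$ and $\sum_l\|P_l\|_\infty\leq\eps$.

Let $f=\sum_l a_lP_l$ be a finite sum with $\max_l|a_l|=1$. For $N_{j-1}<k\leq N_j$,
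$$\|S_kf-a_jS_kP_j\|_\infty=\Big\|\sum_{l<j}a_lP_l\Big\|_\infty\leq\eps\,.$$
The maximum of $\|S_kP_j\|_\infty$ over these $k$ is $1$. Taking the supremum over $j$ gives $1-\eps\leq\|f\|_U\leq1+\eps$.\qed

\section{An explicit Hilbert set}

By an \emph{invariant mean} we understand a translation-invariant linear functional $M$ on $L^\infty(\T)$ with $M(1)=\|M\|=1$. Invariance forces $M(e_n)=0$ for $n\neq0$. One calls $\Lambda\subseteq\Z$ a \emph{Lust-Piquard set} when $M(e_{-k}f)=\widehat f(k)$ for all such $M$, all $f\in L^\infty_\Lambda$ and all $k\in\Z$. A \emph{Hilbert set} is a set of the form
$$\bigcup_{n\geq1}\Big\{p_n+\sum_{j=1}^n\eps_jq_j\,;\ \eps_j\in\{0,1\}\Big\},\qquad p_n\in\Z,\quad q_j\in\Z\setminus\{0\}.$$
Theorem 4.2 of \cite{LLQR} asserts that a subset of $\N$ can have both properties. Here is an example.

\begin{theorem}
The set $H$ of positive integers whose digits in base $4$ are all equal to $1$ or $2$ is both a Hilbert set and a Lust-Piquard set.
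\end{theorem}

\noindent{\bf Proof.} For the first property, take $p_n=(4^n-1)/3$ and $q_j=4^{j-1}$.

Given $k\in\Z$, choose $r\geq0$ with $|k|<4^r$ and put $N=4^{r+1}$. In the expansion of a positive integer congruent to $k$ modulo $N$, the coefficient of $4^r$ is $0$ if $k\geq0$, and $3$ if $k<0$. Such an integer can belong to $H$ only if it is less than $4^r$. Hence $(H-k)\cap N\Z$ is finite.

For $f\in L^\infty_H$, the average $g$ of the translates of $e_{-k}f$ by $2\pi j/N$, $0\leq j<N$, has its spectrum in this finite set. So $g$ is a trigonometric polynomial, and $M(e_{-k}f)=M(g)=\widehat g(0)=\widehat f(k)$.\qed
\medskip

\noindent{\bf Remark.} The idea of seeking a set which has finite intersection with some arithmetic progression through each integer is taken from \cite{LLQR}. It rests on the localization method of Meyer \cite{Meyer} and Lust-Piquard \cite{LP}.

\section{Projections and Riemann-integrable functions}

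Here $G$ is any compact abelian group, metrizable or not. An element of $L^\infty(G)$ is \emph{Riemann-integrable} when it has a bounded representative which is continuous at almost every point.

\begin{theorem}[\cite{LLQR}, Theorem 5.1]\label{proj}
Suppose that there is a projection $P$ from $L^\infty_\Lambda$ onto ${\cal C}_\Lambda$. Then every Riemann-integrable element of $L^\infty_\Lambda$ belongs to ${\cal C}_\Lambda$, and ${\cal C}_\Lambda$ contains no copy of $c_0$.
\end{theorem}

The first assertion will follow from a lemma. It is related to the scalar measurability of $x\mapsto f_x$ studied by Talagrand \cite{Talagrand}, but none of his results is needed.

\begin{lemma}\label{ae}
If $f\in L^\infty_\Lambda$ is Riemann-integrable and $\xi\in(L^\infty_\Lambda)^\ast$ vanishes on ${\cal C}_\Lambda$, then $\xi(f_x)=0$ for almost every $x\in G$.
\end{lemma}

\noindent{\bf Proof.} Extend $\xi$ to $L^\infty(G)$, and let $\lambda$ be the modulus of the extension. It is a positive functional, and $|\xi(h)|\leq\lambda(|h|)$ for all $h$.

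Given $\eps>0$, convolution with an approximate identity yields $g\in{\cal C}_\Lambda$ with $\|f-g\|_1<\eps$. There is a continuous $w\geq|f-g|$ with $\int_Gw\,dx<\eps$. Indeed, $|f-g|$ agrees almost everywhere with its upper semicontinuous envelope, whose integral is, by regularity of Haar measure, the infimum of the integrals of its continuous majorants. Now
$$|\xi(f_x)|=|\xi(f_x-g_x)|\leq\lambda(w_x)\,.$$
Since $x\mapsto w_x$ is continuous for the uniform norm, the right-hand side is continuous in $x$, and
$$\int_G\lambda(w_x)\,dx=\lambda\Big(\int_Gw_x\,dx\Big)=\lambda(1)\int_Gw\,dx\leq\eps\,\lambda(1)\,.$$
The infimum of the majorants obtained for $\eps=1,1/2,1/3,\ldots$ therefore vanishes almost everywhere.\qed
\medskip

\noindent{\bf Proof of Theorem~\ref{proj}.} For a subgroup $\Gamma_0$ of $\Gamma$, let $\mu$ denote the Haar probability of its annihilator in $G$, so that $\widehat\mu$ is the indicator function of $\Gamma_0$.
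\smallskip

1) Let $f\in L^\infty_\Lambda$ be Riemann-integrable, and let $\Gamma_0$ be the countable subgroup generated by its spectrum. Apply Lemma~\ref{ae} to the countably many functionals $h\mapsto\widehat h(\gamma)-\widehat{Ph}(\gamma)$, $\gamma\in\Gamma_0$. We get an $x$ for which $f_x$ and $P(f_x)$ have the same Fourier coefficients on $\Gamma_0$. Then $f_x=P(f_x)\ast\mu\in{\cal C}_\Lambda$, and so $f\in{\cal C}_\Lambda$.
\smallskip

2) For the second assertion we follow \cite{LLQR}, where the argument is traced to Pe{\l}czy\'nski. It uses two classical facts: every copy of $c_0$ in a separable Banach space is complemented (Sobczyk \cite{Sobczyk}), and $c_0$ is not complemented in $\ell_\infty$ (Phillips \cite{Phillips}).

Suppose that a sequence $(f_n)$ in ${\cal C}_\Lambda$ is equivalent to the basis of $c_0$. Then $\sum_n|f_n|$ is bounded on $G$, so the pointwise sum $Ta=\sum_na_nf_n$ defines a bounded operator $T\colon\ell_\infty\to L^\infty_\Lambda$. Its restriction $T_0$ to $c_0$ is an isomorphism onto the closed span $E$ of the $f_n$. Let $\Gamma_0$ be a countable subgroup containing their spectra, and let $R$ be a projection from the separable space ${\cal C}_{\Gamma_0}$ onto $E$. Then $a\mapsto T_0^{-1}R\big((PTa)\ast\mu\big)$ projects $\ell_\infty$ onto $c_0$, which is impossible.\qed

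\begin{thebibliography}{99}

\bibitem{Astashkin} S. V. Astashkin, Disjointly homogeneous Orlicz spaces revisited, arXiv:2005.04640.

\bibitem{DOT} Y. Deng, M. O'Brien and V. G. Troitsky, Unbounded norm convergence in Banach lattices, \emph{Positivity} 21 (2017), 963--974; arXiv:1605.03538.

\bibitem{KP} M. I. Kadec and A. Pe{\l}czy\'nski, Bases, lacunary sequences and complemented subspaces in the spaces $L_p$, \emph{Studia Math.} 21 (1962), 161--176.

\bibitem{LLQR} P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr{\'\i}guez-Piazza, Some translation-invariant Banach function spaces which contain $c_0$, \emph{Studia Math.} 163 (2004), 137--155; arXiv:0912.3133.

\bibitem{LLQR2} P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr{\'\i}guez-Piazza, A criterion of weak compactness for operators on subspaces of Orlicz spaces, \emph{J. Funct. Spaces Appl.} 6 (2008), 277--292; arXiv:0806.4204.

\bibitem{LP} F. Lust-Piquard, Bohr local properties of $C_\Lambda(\T)$, \emph{Colloq. Math.} 58 (1989), 29--38.

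\bibitem{Meyer} Y. Meyer, Spectres des mesures et mesures absolument continues, \emph{Studia Math.} 30 (1968), 87--99.

\bibitem{Phillips} R. S. Phillips, On linear transformations, \emph{Trans. Amer. Math. Soc.} 48 (1940), 516--541.

\bibitem{Pisier} G. Pisier, Ensembles de Sidon et processus gaussiens, \emph{C. R. Acad. Sci. Paris S\'er. A} 286 (1978), 671--674.

\bibitem{Sobczyk} A. Sobczyk, Projection of the space $(m)$ on its subspace $(c_0)$, \emph{Bull. Amer. Math. Soc.} 47 (1941), 938--947.

\bibitem{Talagrand} M. Talagrand, Closed convex hull of set of measurable functions, Riemann-measurable functions and measurability of translations, \emph{Ann. Inst. Fourier} 32 (1982), no.~1, 39--69.

\end{thebibliography}

\end{document}
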